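\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\coev}{\operatorname{coev}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\Proj}{\mathcal{P}roj}

\begin{document}
\title[Ambidextrous objects and local endomorphism rings]{Ambidextrous objects and local endomorphism rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer, Kujawa and Patureau-Mirand characterized the right ambidextrous objects $V$ of a pivotal $\kk$-category by the self-duality of one summand of $V\otimes V^*$. We give a short proof of their theorem in which the only ring theory is the definition of a local ring. The Krull--Schmidt theorem, the radical and nilpotency are not used. Consequently, the original hypotheses on all indecomposable objects can be replaced by the locality of a single endomorphism ring.
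\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\cat$ be a pivotal category which is linear over a field $\kk$. When $\cat$ is not semisimple, its categorical trace often vanishes on the objects one would most like to use, such as the projective ones. The modified traces of \cite{GKP1, GPV} take its place there, and they lead to invariants of links and $3$-manifolds (see e.g.\ \cite{GP}). One source of these traces is the class of right ambidextrous objects. Each such object $V$ determines a nonzero right trace on the right ideal it generates \cite{GPV}.

By definition, ambidexterity imposes an equation on every endomorphism of $V\otimes V^*$. Geer, Kujawa and Patureau-Mirand showed that it can be read off from a decomposition of $V\otimes V^*$ into indecomposables \cite[Theorem 3.1.3]{GKP2}. Exactly one summand $W_j$ receives a nonzero morphism from the unit object, and exactly one summand $W_{j'}$ has a nonzero morphism to it. Their theorem says that (1) the right ambidexterity of $V$, (2) the equality $j=j'$, and (3) the self-duality of $W_j$ are equivalent. Besides the many applications in \cite{GKP2}, it has been used for quantum $\mathfrak{sl}(2|1)$ by Ha \cite{Ha} and for factorizable finite tensor categories by Gainutdinov and Runkel \cite{GR}.

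The proof in \cite{GKP2} has three parts. The equivalence of (2) and (3) is deduced from the Krull--Schmidt theorem. For $(2)\Rightarrow(1)$, an endomorphism of $V\otimes V^*$ is split into matrix entries, which are treated in two cases. The entry on $W_j$ is written as a scalar plus an element of the radical, and that element is removed by a lemma which relies on its nilpotency. A further computation gives $(1)\Rightarrow(2)$. The argument with a scalar and a nilpotent part reappears in the later theory of trace tuples \cite[Section 4.1]{GKP3}, and we know of no proof of the theorem in the literature which avoids these steps.

In this paper we prove the cycle $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ directly, using only that the non-units of $\End_\cat(W_j)$ are closed under addition. Two observations make this possible. First, the ambidexterity equation for the projection onto $W_j$ already shows that the canonical self-duality of $V\otimes V^*$ restricts to an isomorphism $W_j\to W_j^*$. This replaces the Krull--Schmidt theorem and makes a separate proof of $(1)\Rightarrow(2)$ unnecessary. Second, when $j=j'$ the two sides of the ambidexterity equation are given by an eigenvalue of some $g\in\End_\cat(W_j)$ and an eigenvalue of $g^*$, and locality forces these to agree. This replaces the case distinction, the radical and the nilpotency lemma.

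The statement of the theorem, and the idea of comparing two scalars on the summand $W_j$, belong to \cite{GKP2}. We also use that an element of a local endomorphism ring which fixes a nonzero morphism is invertible. This device is classical in the theory of projective covers (see \cite[Section 3]{Kr}), and Salmasian, Savage and Shen \cite{SSS} apply it, as we do, to morphisms out of the unit object.

\section{Duality in Pivotal $\kk$-categories}

\subsection{Pivotal categories}\label{SS:pivotal}
Our conventions are those of \cite{GKP2, GPV}. Throughout, $\kk$ is a field and $\cat$ is a \emph{pivotal $\kk$-category}. Thus $\cat$ is a strict tensor category whose hom-sets are $\kk$-vector spaces, with bilinear composition and tensor product, and with $\End_\cat(\unit)=\kk$. Each object $U$ has a dual $U^*$ and morphisms
\begin{align*}
\coev_U&:\unit\to U\otimes U^*, & \ev_U&:U^*\otimes U\to\unit,\\
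\tcoev_U&:\unit\to U^*\otimes U, & \tev_U&:U\otimes U^*\to\unit.
\end{align*}
Each row satisfies the zigzag identities, and the two resulting dual functors agree as tensor functors. In particular, the left and right transposes of a morphism $f$ are the same morphism $f^*$. As usual, we suppress the canonical isomorphisms $\unit^*\cong\unit$ and $(U\otimes Y)^*\cong Y^*\otimes U^*$. The duality morphisms of a tensor product are then obtained by nesting those of its factors.

The morphisms
\[
\phi_U=(\tev_U\otimes\Id_{U^{**}})(\Id_U\otimes\coev_{U^*}):U\to U^{**}
\]
form a natural isomorphism. Hence duality is a $\kk$-linear anti-equivalence, and $f\mapsto f^*$ is an anti-isomorphism of rings $\End_\cat(U)\to\End_\cat(U^*)$. The zigzag identities give linear isomorphisms
\begin{equation}\label{E:bend}
\Hom_\cat(\unit,U\otimes Y^*)\cong\Hom_\cat(Y,U)\cong\Hom_\cat(Y\otimes U^*,\unit),
\end{equation}
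under which $h:Y\to U$ corresponds to $(h\otimes\Id_{Y^*})\coev_Y$ and to $\tev_U(h\otimes\Id_{U^*})$. Taking $U=\unit$, we get
\begin{equation}\label{E:dualhom}
\Hom_\cat(\unit,Y^*)\cong\Hom_\cat(Y,\unit).
\end{equation}

\subsection{Ambidextrous objects}
Let $V$ be \emph{absolutely simple}, meaning that $\End_\cat(V)$ is one-dimensional. Put
\[
X=V\otimes V^*\qquad\text{and}\qquad \psi=\phi_V\otimes\Id_{V^*}:X\xrightarrow{\ \sim\ }X^*.
\]
By \eqref{E:bend}, the spaces $\Hom_\cat(\unit,X)$ and $\Hom_\cat(X,\unit)$ are lines, spanned by $\coev_V$ and $\tev_V$. Since $\psi$ is invertible, $\Hom_\cat(\unit,X^*)$ is a line as well.

Following \cite[Section 2.5]{GKP2}, we call $V$ \emph{right ambidextrous} if $f\coev_V=\psi^{-1}f^*\,\tcoev_{V^*}$ for every $f\in\End_\cat(X)$. By the standard identity $\tcoev_{V^*}=\psi\coev_V$, this condition reads
\begin{equation}\label{E:ambi}
f\coev_V=\psi^{-1}f^*\psi\coev_V\qquad\text{for all } f\in\End_\cat(X).
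\end{equation}
To check the identity, note that its two sides are the right and left transposes of $\tev_V$. Indeed, substituting
\begin{align*}
\tcoev_X&=(\Id_{V^{**}}\otimes\tcoev_V\otimes\Id_{V^*})\,\tcoev_{V^*},\\
\coev_X&=(\Id_V\otimes\coev_{V^*}\otimes\Id_{V^*})\coev_V
\end{align*}
gives $(\Id_{X^*}\otimes\tev_V)\,\tcoev_X=\tcoev_{V^*}$ by a zigzag identity, and $(\tev_V\otimes\Id_{X^*})\coev_X=\psi\coev_V$ by the definition of $\phi_V$.

\section{Main Theorem}

\subsection{}
Let $V$ be absolutely simple, and consider any finite direct sum decomposition
\begin{equation}\label{E:decomp}
X=V\otimes V^*=\bigoplus_{k\in I}W_k,
\end{equation}
with inclusions $i_k$ and projections $p_k$. The line $\Hom_\cat(\unit,X)$ is the direct sum of the spaces $\Hom_\cat(\unit,W_k)$, and similarly for $\Hom_\cat(X,\unit)$. So there are unique indices $j$ and $j'$ with
\[
\Hom_\cat(\unit,W_j)\neq0\qquad\text{and}\qquad\Hom_\cat(W_{j'},\unit)\neq0.
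\]
Composition with $i_kp_k$ projects either line onto its $k$th term. The indices are therefore also characterized by $i_jp_j\coev_V=\coev_V$ and $\tev_V\,i_{j'}p_{j'}=\tev_V$.

Recall that a nonzero ring is \emph{local} if a sum of two non-units is always a non-unit. In \cite[Theorem 3.1.3]{GKP2} the category is additive, the $W_k$ are indecomposable, and the endomorphism ring of every indecomposable object is local, with residue field $\kk$ and a radical consisting of nilpotent elements. That theorem is thus a special case of the following one.

\begin{theorem}\label{T:main}
Let $V$ be an absolutely simple object of a pivotal $\kk$-category, and let $j$ and $j'$ be the indices attached to a decomposition \eqref{E:decomp}. If $\End_\cat(W_j)$ is local, then the following are equivalent:
\begin{enumerate}
\item $V$ is right ambidextrous;
\item $j=j'$;
\item $W_j^*\cong W_j$.
\end{enumerate}
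\end{theorem}

\begin{proof}
Write $W,i,p$ for $W_j,i_j,p_j$, and put $x=p\coev_V$, so that $ix=\coev_V\neq0$. The ring $\End_\cat(W^*)$ is local, being anti-isomorphic to $\End_\cat(W)$.

\smallskip
$(1)\Rightarrow(3)$. Let $u=i^*\psi i:W\to W^*$ and $v=p\psi^{-1}p^*:W^*\to W$. Equation \eqref{E:ambi} for $f=ip$ gives
\[
vux=p\,\psi^{-1}(ip)^*\psi\coev_V=p\,ip\coev_V=x.
\]
Thus $\Id_W-vu$ annihilates $x\ne0$, and $\Id_{W^*}-uv$ annihilates $ux\neq0$. Neither is a unit, so $vu$ and $uv$ are units by locality. Hence $u$ is an isomorphism.

\smallskip
$(3)\Rightarrow(2)$. By \eqref{E:dualhom}, $\Hom_\cat(W,\unit)\cong\Hom_\cat(\unit,W^*)\cong\Hom_\cat(\unit,W)\neq0$.

\smallskip
$(2)\Rightarrow(1)$. By \eqref{E:dualhom} there is a nonzero $y:\unit\to W^*$. Given $f\in\End_\cat(X)$, let $a$ and $b$ be the scalars by which $f$ and $f^*$ act on the lines $\Hom_\cat(\unit,X)$ and $\Hom_\cat(\unit,X^*)$. The two sides of \eqref{E:ambi} are $a\coev_V$ and $b\coev_V$. For $g=pfi$ we have
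\[
gx=pf(ix)=ax\qquad\text{and}\qquad g^*y=i^*f^*(p^*y)=by.
\]
So $g-a\Id_W$ and $g-b\Id_W$ are non-units, the latter because its dual annihilates $y$. By locality their difference $(b-a)\Id_W$ is a non-unit. Hence $a=b$.
\end{proof}

The proof also identifies the isomorphism in (3): if $W_j$ is self-dual at all, then $i_j^*\psi i_j$ is invertible. Reversing the tensor product gives the corresponding theorem for left ambidextrous objects.

\subsection{Projective objects}
The applications in \cite{GKP2} pass through a criterion for projective objects \cite[Corollary 3.2.1]{GKP2}. That criterion inherits the weaker hypotheses. We use the standard fact that, in an abelian category, a projective cover of a simple object has a local endomorphism ring \cite[Lemma 3.6]{Kr}.

\begin{corollary}\label{C:proj}
Let $\cat$ be an abelian pivotal $\kk$-category in which $\unit$ is simple and has a projective cover $P$. An absolutely simple projective object $V$ is right ambidextrous if and only if $P\cong P^*$.
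\end{corollary}

\begin{proof}
The functor $-\otimes V$ is exact, since it has adjoints on both sides. Therefore $\Hom_\cat(X,-)\cong\Hom_\cat(V,-\otimes V)$ is exact, and $X$ is projective. The nonzero morphism $\tev_V:X\to\unit$ is an epimorphism. It lifts to a morphism $X\to P$, which is an epimorphism because $P\to\unit$ is essential, and which splits because $P$ is projective. Hence $P^*$ is a direct summand of $X^*\cong X$. Since $\Hom_\cat(\unit,P^*)\cong\Hom_\cat(P,\unit)\neq0$ and $\End_\cat(P^*)$ is local, Theorem~\ref{T:main} applies with $W_j=P^*$. As $P^{**}\cong P$, its third condition says that $P\cong P^*$.
\end{proof}

If one only wants a nonzero right trace on the ideal $\Proj$ of projective objects, more is known. For locally finite unimodular categories with enough projectives over an algebraically closed field, no simple projective object is required \cite{GKP3}.

\section{Examples}

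\subsection{}
The examples of \cite[Section 4]{GKP2} need no change. We add two simple settings in which Theorem~\ref{T:main} applies although the standing hypotheses of that paper may fail.

\subsection{Objects of nonzero dimension}
Suppose that $\cat$ is additive with split idempotents, and that $V$ is absolutely simple with $\tev_V\coev_V\neq0$. Then $\unit$ is a direct summand of $X$, so we may take $W_j=\unit$. Its endomorphism ring is the field $\kk$, and it is self-dual. We recover the familiar fact that $V$ is right ambidextrous, without decomposing the rest of $X$.

\subsection{Arbitrary ground fields}
Suppose that $\cat$ is abelian with finite-dimensional hom-spaces over an arbitrary field. Every object is then a finite direct sum of objects with local endomorphism rings \cite[Lemma 5.2 and Theorem 5.5]{Kr}. Thus Theorem~\ref{T:main} applies to every absolutely simple object of $\cat$. This covers the finite-dimensional modules over any pivotal Hopf algebra. Indecomposable objects need not be absolutely indecomposable in this setting: over $\mathbb{F}_2$, the cyclic group of order three has a simple module with endomorphism ring $\mathbb{F}_4$.

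\begin{thebibliography}{GKP3}

\bibitem[GR]{GR} A.~M. Gainutdinov and I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020); arXiv:1703.00150.

\bibitem[GKP1]{GKP1} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. \textbf{17} (2011); arXiv:1001.0985.

\bibitem[GKP2]{GKP2} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{Ambidextrous objects and trace functions for nonsemisimple categories}, Proc. Amer. Math. Soc. \textbf{141} (2013); arXiv:1106.4477.

\bibitem[GKP3]{GKP3} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022); arXiv:1809.00499.

\bibitem[GP]{GP} N.~Geer and B.~Patureau-Mirand, \emph{Topological invariants from non-restricted quantum groups}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:1009.4120.

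\bibitem[GPV]{GPV} N.~Geer, B.~Patureau-Mirand and A.~Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. \textbf{4} (2013); arXiv:1103.1660.

\bibitem[Ha]{Ha} N.~P. Ha, \emph{Topological invariants from quantum group $\mathcal{U}_\xi\mathfrak{sl}(2|1)$ at roots of unity}, arXiv:1607.03728.

\bibitem[Kr]{Kr} H.~Krause, \emph{Krull--Schmidt categories and projective covers}, Expo. Math. \textbf{33} (2015); arXiv:1410.2822.

\bibitem[SSS]{SSS} H.~Salmasian, A.~Savage and Y.~Shen, \emph{Classifying submodules over monoidal categories}, arXiv:2603.18264.

\end{thebibliography}

\end{document}
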